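\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}

\title{The spectral edge of powered sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-th power of a graph joins all pairs of vertices at distance at most $r$. For a sparse stochastic block model of mean degree $d$, Abbe, Boix, Ralli and Sandon showed that the non-informative eigenvalues of the power are at most $d^{r/2}(\log n)^{O(1)}$ when $r=\kappa\log_d n$ and $\kappa<1/4$. We determine their size. For $2\log^*n\le r\le(2/3-\e)\log_d n$, the largest one has order
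$$\Big(r+\frac{\log n}{d^{\log^*n}}\Big)\,d^{r/2},$$
and it is asymptotic to $\frac{\sqrt d}{\sqrt d-1}\,r\,d^{r/2}$ whenever the first term dominates. This answers a question of Abbe and Ralli. We also show that: (i) the constant $2/3$ is best possible; (ii) above the Kesten--Stigum threshold, the second eigenvector becomes correlated with the communities at an explicit power of order $\log\log n$, within a window of bounded width. The results hold for any fixed number of communities with equal expected degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Powering and spectral gaps}
In a random graph of bounded mean degree, the top of the adjacency spectrum is produced by a few vertices of large degree \cite{KS}. It therefore says little about large-scale structure such as communities. Abbe, Boix, Ralli and Sandon \cite{ABRS} proposed the following remedy.

\begin{definition}[Graph powering]
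For a graph $G$ and an integer $r\ge1$, let $A^{(r)}_{xy}=\one\{\dist_G(x,y)\le r\}$.
\end{definition}

They studied the two-community stochastic block model (SBM) with mean degree $d>1$, for $r=\kappa\log_d n$ with $\kappa<1/4$. They proved that, apart from one or two outliers, all eigenvalues of $A^{(r)}$ are at most $d^{r/2}(\log n)^{O(1)}$ in absolute value. They also proved that the second eigenvector achieves weak recovery above the Kesten--Stigum (KS) threshold. Stephan and Massouli\'e \cite{SM} obtained a bound of the same form for the distance-$r$ matrix, with any number of communities and $\kappa<1/12$. Both papers build on the analysis of self-avoiding and nonbacktracking walks in \cite{Mas,BLM}. To our knowledge these are the best bounds available.

In the other direction, \cite{ABRS,AR} give an Alon--Boppana theorem for powers. For regular graphs of large degree and girth, it places the smallest possible second eigenvalue near $(r+1)d^{r/2}$. It gives nothing for Erd\H{o}s--R\'enyi (ER) graphs, because these have leaves.

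\subsection{Three questions}
\begin{enumerate}
\item[(1)] \emph{What is the logarithmic factor?} This is left open in \cite{ABRS} and is the third open problem of \cite{AR}. It decides whether powering makes an ER graph as good an expander as a powered Ramanujan graph.
\item[(2)] \emph{How small can $r$ be?} Small powers are cheaper to compute. It is suggested in \cite{ABRS} that $r=\omega(\log\log n)$ is enough, and weak recovery for $r=\Theta(\sqrt{\log n})$ is stated there as a conjecture.
\item[(3)] \emph{How large can $r$ be?} The proofs in \cite{ABRS,SM} need every ball of radius $r$ to contain at most one cycle.
\end{enumerate}
We answer all three; the statements are in Section \ref{results}.

\subsection{Approach}
Following \cite{Mas,MNS,BLM}, we compare $A^{(r)}$ with matrices $D_\ell$ that count paths of length $\ell$ in the centered adjacency matrix, and we use the trace method. Two new steps make the estimate sharp.

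\emph{(1) Separating edges by multiplicity.} In a closed walk we contract the edges used more than twice. The rest of the walk is encoded in the manner of F\"uredi and Koml\'os \cite{FK}, at a cost of $\ell$ per branch point. The contracted parts are controlled by a deterministic inequality for trees, which produces the term $\log n/d^{\log^*n}$. The extremal neighborhoods have the iterated-logarithm growth found by Frieze and Raut \cite{FR} for fixed $r$. Trace bounds without logarithmic loss were developed for other sparse random matrices in \cite{KPX}; we do not use them.

\emph{(2) Doubling the length.} The first step uses a moment of order $\log n$, so it loses a constant factor. We remove this factor by proving that $D_\ell^2\approx\sum_{j\le\ell}D_{2j}$ in operator norm. This is the product rule for Chebyshev polynomials. Its analogue on regular graphs is classical \cite{Sod}, but here the $D_\ell$ are not polynomials in a single matrix. The centered matrices remain well behaved for $\ell$ far beyond the diameter, so the rule can be iterated, and each iteration takes a square root of the lost constant.

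\section{Main results}\label{results}

\subsection{The model}
\begin{definition}
Fix $k\ge1$, a probability vector $\pi$ on $[k]$ with positive entries, and a symmetric nonnegative $k\times k$ matrix $Q$. In $\mathrm{SBM}(n,\pi,Q/n)$ the labels $X_x$, $x\in[n]$, are i.i.d.\ with law $\pi$. Given the labels, each pair $xy$ is an edge independently with probability $p_{xy}=Q_{X_xX_y}/n$.
\end{definition}

We assume that $\sum_jQ_{ij}\pi_j=d>1$ for every $i$. Write $Q_{ij}=\sum_s\mu_sf_s(i)f_s(j)$, where the $f_s$ are orthonormal in $L^2(\pi)$, $f_1\equiv1$ and $\mu_1=d$. We assume $d>|\mu_2|\ge\dots\ge|\mu_k|$, and list positive values first in case of ties. Let $k_0$ be the number of $s$ with $\mu_s^2>d$. The model is above the KS threshold when $k_0\ge2$. The case $k=1$ is $\mathrm{ER}(n,d)$. The symmetric model $\mathrm{SBM}(n,a,b)$ of \cite{ABRS} has $d=(a+b)/2$ and $\mu_2=(a-b)/2$.

Logarithms are natural unless a base is shown. Put $t_0=1$ and $t_{i+1}=e^{t_i}$, and define
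$$h=\log^*n=\min\{i:t_i\ge n\},\qquad \Lambda=\frac{\log n}{d^{\,h}} .$$
Thus $\log n/\log\log n\ll\Lambda\ll\log n$. The eigenvalues $\lambda_s$ of $A^{(r)}$ are ordered by decreasing absolute value, and $\phi_s$ are corresponding unit eigenvectors. Throughout, $r=r(n)$ is deterministic and $\e>0$ is fixed.

\subsection{The spectral edge}
\begin{theorem}[Spectral edge for graph powering]\label{edge}
Let $2\log^*n\le r\le(2/3-\e)\log_dn$. Then, with high probability:
\begin{enumerate}
\item[A.] $|\lambda_{k_0+1}|\asymp(r+\Lambda)\,d^{r/2}$.
\item[B.] If $r/\Lambda\to\infty$, then
$$|\lambda_{k_0+1}|=(1+o(1))\,\frac{\sqrt d}{\sqrt d-1}\,r\,d^{r/2}.$$
The $(k_0+1)$-st largest eigenvalue in the usual order has the same asymptotics.
\end{enumerate}
The upper bound in A holds also for $1\le r<2\log^*n$.
\end{theorem}

The theorem includes models exactly at the KS threshold. Together with Theorem \ref{recovery} below, it gives the following answer to question (1).

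\begin{corollary}
Let $G\sim\mathrm{ER}(n,d)$ and $r\sim\kappa\log_dn$ with $0<\kappa<2/3$. With high probability,
$$\lambda_1\sim\frac{d^{\,r+2}}{(d-1)^2},\qquad |\lambda_2|\sim\frac{\sqrt d}{\sqrt d-1}\,r\,d^{r/2}.$$
\end{corollary}

So the exponent of the logarithm is $1$. The constant is $1+o_d(1)$, which matches the Alon--Boppana value for powers of regular graphs.

\subsection{Weak recovery}
Let $v_s(x)=f_s(X_x)/\sqrt n$, and for a unit vector $\phi$ let $\ov(\phi)=\sum_{s\ge2}\langle\phi,v_s\rangle^2$. For two symmetric communities labelled $\pm1$, this is $\langle\phi,X\rangle^2/n$. As in \cite{ABRS}, a labelling achieves weak recovery if, after the best permutation of labels, the fraction of each community that is labelled correctly averages to $1/k+\Omega(1)$. For $s\le k_0$ define
$$r_s=\frac{\log\Lambda}{\log(|\mu_s|/\sqrt d)}=\frac{2\log\log n-2(\log d)\log^*n}{\log(\mu_s^2/d)} .$$

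\begin{theorem}[Outliers and the smallest useful power]\label{recovery}
The following hold with high probability.
\begin{enumerate}
\item[A.] Let $s\le k_0$. If $r-r_s\to+\infty$ and $r\le(1-\e)\log n/\log(d^2/|\mu_s|)$, then
$$\lambda_s=(1+o(1))\,\frac{\mu_s^{r+1}}{\mu_s-1}\cdot\frac{\mu_s^2}{\mu_s^2-d}.$$
If $s=2$, then moreover $\ov(\phi_2)=1-d/\mu_2^2+o(1)$, and a randomized rounding of $\phi_2$ achieves weak recovery.
\item[B.] If $k_0\ge2$ and $r-r_2\to-\infty$, then $\ov(\phi_2)=o(1)$.
\end{enumerate}
\end{theorem}

The upper limit on $r$ in A exceeds $\frac23\log_dn$ when $\e$ is small. For two communities, the eigenvalue formula was predicted heuristically in \cite{ABRS}. Part A also proves their conjecture for $r=\Theta(\sqrt{\log n})$, except that we round at random where they round at the median.

\subsection{Large powers}
Beyond $\frac23\log_dn$, the nonlinearity in the definition of $A^{(r)}$ creates a new negative eigenvalue. Hence the range of Theorem \ref{edge} cannot be extended to a larger constant.

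\begin{theorem}\label{large}
Let $G\sim\mathrm{ER}(n,d)$ and $\frac23\log_dn\le r\le(1-\e)\log_dn$. There is $c>0$ such that, for every $\delta>0$, with high probability
$$c\,d^{2r}/n\le|\lambda_2|\le n^{\delta}\,d^{2r}/n .$$
\end{theorem}

\section{Additions and open problems}

\paragraph{The distance matrix.} The proofs also apply to $A^{[r]}=A^{(r)}-A^{(r-1)}$, the matrix studied in \cite{SM}. In the range of Theorem \ref{edge}, its $(k_0+1)$-st eigenvalue in absolute value is $O((r+\Lambda)d^{r/2})$, and it is $(1+o(1))rd^{r/2}$ if $r/\Lambda\to\infty$. For the upper bounds, use \eqref{Sl} with $\ell=r$, and Lemma \ref{cycles} for $r$ and $r-1$. For the lower bound, run the proof of Lemma \ref{lowertrace} with all lengths equal to $r$ and with $q$ even.

\paragraph{What remains open.} We do not determine the leading constant when $r=O(\Lambda)$, the order of the edge when $r<2\log^*n$, or the factor $n^{o(1)}$ in Theorem \ref{large}. Theorem \ref{recovery}B concerns linear correlation, and does not exclude that a nonlinear function of $\phi_2$ is informative.

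\section{Proofs}

\subsection{Notation and a first count}
Constants $C,c$ may depend on the model and on $\e$. The notation $\tO$ hides powers of $\log n$. Set $L=\log^2n$.

We condition on $X$ and assume that community $i$ has $\pi_in+O(\sqrt n\log n)$ vertices. The matrix $P=(p_{xy})$, diagonal included, equals $\sum_s\mu_sv_sv_s^T$. Its row sums are $d+\tO(n^{-1/2})$, and $\langle v_s,v_t\rangle=\delta_{st}+\tO(n^{-1/2})$. Hence
\begin{equation}\label{Pg}
P^g(x,y)=\sum_s\mu_s^gv_s(x)v_s(y)+\tO(d^gn^{-3/2}),\qquad 1\le g\le L .
\end{equation}

A \emph{path} is an oriented self-avoiding walk in the complete graph on $[n]$, possibly of length $0$. Let $A$ be the adjacency matrix of $G$. Put $\bar A_e=A_e-p_e$ and $\bar p_e=\E\bar A_e^2$, and write $A_\gamma$, $\bar A_\gamma$ for products over the edges of $\gamma$. Summing over the paths of length $\ell$ from $x$ to $y$, define
$$S_\ell(x,y)=\sum_\gamma A_\gamma,\qquad \Delta_\ell(x,y)=\sum_\gamma\bar A_\gamma,\qquad D_\ell=d^{-\ell/2}\Delta_\ell .$$

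The \emph{weight} of a tuple of paths with union $H$ is $\prod_{e\in H}p_e$. The expectation of the product of their $\bar A_\gamma$ lies between $0$ and the weight, and it vanishes if some edge is used only once. Consider the embeddings of a given rooted tree with $e=\tO(1)$ edges and with the root at a given vertex. Summing out leaves one at a time shows that their total weight is
\begin{equation}\label{tree}
(1+\tO(n^{-1/2}))\,d^e .
\end{equation}
This remains true if $\tO(1)$ given vertices must be avoided, or if $p_e$ is replaced by $\bar p_e$.

The \emph{shape} of a tuple is its class under relabelling of vertices. For a connected graph, $\chi=|E|-|V|+1$ is the cyclomatic number. Given its endpoints, a path is determined by the edges it uses outside a fixed spanning tree. So there are at most $2^\chi$ paths between two vertices, and likewise at most $2^\chi$ cycles.

\begin{lemma}\label{crude}
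Consider tuples of $q\le\frac1{10}\log n$ paths with given lengths at most $L$ and with connected union.
\begin{enumerate}
\item[(i)] There are at most $2^{q\chi}(\log n)^{C(q+\chi)}$ shapes with cyclomatic number $\chi$.
\item[(ii)] The tuples of a given shape with $e$ edges have total weight at most $2nd^e(C/n)^\chi$.
\item[(iii)] For fixed $\chi_0$, the tuples with at most $e_0$ edges and $\chi\ge\chi_0$ have total weight at most $(\log n)^{Cq}n^{1-\chi_0}d^{e_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every leaf of the union is an endpoint of a path. Suppress the vertices of degree two that are not endpoints. This leaves a multigraph with $O(q+\chi)$ vertices and edges, whose edges have length at most $L$. Since $\chi\le qL$, there are $(\log n)^{O(q+\chi)}$ choices for the union with its endpoints marked. Each path then has at most $2^\chi$ choices. This proves (i). For (ii), apply \eqref{tree} to a spanning tree and bound the other $p_e$ by $C/n$. Summing over $\chi$ gives (iii).
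\end{proof}

We also need a bound on growth. For a fixed set $U$, let $\partial_iU$ be the set of vertices at distance $i$ from $U$ in $G$. It does not depend on the edges inside $U$. Let $\bar d$ be the largest row sum of $P$. Given the first $i$ levels, the expectation of $e^{z|\partial_{i+1}U|}$ is at most $\exp(\bar d(e^z-1)|\partial_iU|)$ for $z\ge0$. Iterate this, using $e^z-1\le z(1+z)$ for $z\le1$ and $\sum_i\bar d^{-i}<\infty$. For small $c>0$ we get $\E\exp(c|\partial_iU|/\bar d^{\,i})\le e^{2c|U|}$. Therefore
\begin{equation}\label{growth}
\mathbb P\big(|\partial_iU|>2zd^i\big)\le e^{2c|U|-cz},\qquad i\le L,\ z>0 .
\end{equation}

\subsection{Counting closed chains}
In this subsection and the next, $q=4\lfloor(\log n)/40\rfloor$, $\theta=d^{-1/2}$ and $\bar\ell=\ell+\Lambda$.

A \emph{chain} is a tuple $(\gamma_1,\dots,\gamma_q)$ of paths of length $\ell$, where $\gamma_t$ goes from $x_{t-1}$ to $x_t$, $x_q=x_0$, and each edge $e$ of the union $H$ lies on $c_e\ge2$ of the paths. An edge is \emph{light} if $c_e=2$ and \emph{heavy} otherwise.

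\begin{proposition}\label{chains}
Let $1\le\ell\le L$ and $\eta\in\{0,\frac12\}$. The chains in which at least $\eta q-2\chi(H)$ paths contain a heavy edge have total weight at most
$$n\,d^{q\ell/2}\,(C\bar\ell)^q\,(\Lambda/\bar\ell)^{\eta q/4}.$$
\end{proposition}

Two lemmas handle the heavy edges. The first is the source of $\Lambda$.

\begin{lemma}\label{treelemma}
Let $T$ be a rooted tree with $N$ vertices, in which $u$ has $\ch(u)$ children. Put $\Phi=\sum_u\log(\ch(u)!)$ and $\Gamma_T(x,y)=\theta^{\dist_T(x,y)}$. Then both $\|\Gamma_T\|$ and $\max_x\sum_y\Gamma_T(x,y)^2$ are at most $Cd^{-h}(\log n+N+\Phi)$.
\end{lemma}
\begin{proof}
Let $M=\log n+N+\Phi$. Since $(j+1)\log(j+1)\le\log j!+2(j+1)$, we have $\sum_u\deg u\,\log\deg u\le4M$. So for $B>1$, the vertices of degree above $B$ have total degree at most $4M/\log B$.

Let $U$ be a set of $O(h^2)$ vertices, and let $Mz_j$ be the number of vertices at distance $j$ from $U$. Then
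$$z_{j+1}\le Bz_j+4/\log B .$$
If $z_j\le40/t_{i+1}$, the choice $B=e^{t_i/2}$ gives $z_{j+1}\le40e^{-t_i/2}+8/t_i\le40/t_i$. Since $t_{h-3}<\log\log n$, we have $z_0\le40/t_{h-3}$. Hence $z_j\le40/t_{h-3-j}$ for $j\le h-3$. Also $\sum_jz_j\le1$, $\sum_id^i/t_i<\infty$, and $e^{1/h}<d$ for large $n$. It follows that
\begin{equation}\label{profile}
\sum_{j\ge0}(e^{1/h}/d)^j\,Mz_j\le CMd^{-h}.
\end{equation}
Taking $U=\{x\}$ proves the second bound.

For the first, use the Schur test with $\psi(x)=(\theta e^{1/h})^{\operatorname{depth}(x)}$. If the path from $x$ to $y$ makes $i$ steps up and then $j$ steps down, then
$$\Gamma_T(x,y)\,\psi(y)/\psi(x)=e^{-i/h}(e^{1/h}/d)^j .$$
The vertices $y$ with $i>h^2\log d$ contribute at most $Nd^{-h}$ in total. For the others, $j$ is the distance from $y$ to the set $U$ formed by $x$ and its ancestors within distance $h^2\log d$. So \eqref{profile} applies.
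\end{proof}

Fix a $2$-regular multigraph with $m$ vertices, called \emph{ports}, and with $\nu$ connected components. Its $m$ edges are oriented and are called \emph{visits}. A \emph{filling} consists of a connected graph $K$, a map from the ports to $V(K)$, and, for each visit, a path in $K$ between the images of its ends. We require each edge $e$ of $K$ to lie on $c_e\ge3$ of these paths. Fillings are counted up to isomorphism.

\begin{lemma}\label{filling}
For $3\le m\le\log n$ and $\chi\le\log n$, the sum of $\prod_ed^{1-c_e/2}$ over the fillings with cyclomatic number $\chi$ is at most
$$C^m\,10^{m\chi}\,(\log n)^{C(\chi+\nu-1)}\,\Lambda^{m-3}.$$
\end{lemma}
\begin{proof}
Every leaf of $K$ carries a port. Suppress the vertices of degree two that carry no port. The resulting reduced multigraph has $N\le2m+2\chi$ vertices and $N-1+\chi$ edges. The multiplicity $c_e$ is constant along each suppressed path, and $\sum_{j\ge1}d^{j(1-c/2)}\le C\theta^c$ for $c\ge3$. So, up to a factor $C^{m+\chi}$, it suffices to bound the sum over reduced fillings of
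$$\prod_e\theta^{c_e}=\prod_{\text{visits}}\theta^{\text{length}} .$$

In each reduced filling choose a spanning tree $T$, rooted at the image of the first port. There are $e^\Phi=\prod_u\ch(u)!$ ways to order the children in $T$. Each gives a description of the filling by a plane tree, $\chi$ extra edges, a port map and paths. These descriptions are distinct: every vertex lies on a visit, so an automorphism of the filling fixes every vertex. We may therefore sum over descriptions with the factor $e^{-\Phi}$. For each $N$ there are at most $4^N$ plane trees and $N^{2\chi}$ choices of extra edges.

Fix these, and let $\Gamma(x,y)=\theta^{\dist(x,y)}$, with distances taken in the reduced multigraph. Given the port map, each visit has at most $2^\chi$ choices. Summing over port maps gives a product of $\nu$ traces of powers of $\Gamma$, of total degree $m$. Since $\|\Gamma\|\le N$, the sum over port maps and paths is at most
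$$2^{m\chi}N^\nu\|\Gamma\|^m\le2^{m\chi}N^{\nu+3}\|\Gamma\|^{m-3}.$$
A geodesic either lies in $T$ or has a first and a last extra edge. Hence
$$\Gamma(x,y)\le\Gamma_T(x,y)+\sum_{u,u'}\Gamma_T(x,u)\Gamma_T(u',y),$$
where $u,u'$ range over the at most $2\chi$ ends of extra edges. Lemma \ref{treelemma} and $1+4\chi^2\le5^\chi$ give
$$\|\Gamma\|\le5^\chi C\Lambda\Big(1+\frac{N+\Phi}{\log n}\Big).$$
As $m\le\log n$, the last factor raised to the power $m-3$ is at most $e^{N+\Phi}$. This cancels $e^{-\Phi}$. Finally $N^4\le C^{m+\chi}$ and $N\le4\log n$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chains}]
A chain has at most $q\ell/2$ edges. By Lemma \ref{crude}(i) and (ii), the chains with $\chi>q/3$ have total weight at most
$$2nd^{q\ell/2}(\log n)^{Cq}\sum_{\chi>q/3}n^{-\chi/2}\le nd^{q\ell/2}.$$
So assume $\chi\le q/3$. The chains of a given shape have total weight at most
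\begin{equation}\label{shapeweight}
2n\,d^{q\ell/2}\,(C/n)^\chi\prod_{e\text{ heavy}}d^{1-c_e/2}.
\end{equation}

\emph{Step 1: decomposition.} A \emph{cluster} is a component of the graph with vertex set $V(H)$ and the heavy edges; it may be a single vertex. Contracting the clusters gives a multigraph $\tilde H$, possibly with loops. Its cyclomatic number $\tilde\chi$ satisfies $\chi=\tilde\chi+\sum_K\chi_K$, where $K$ ranges over the clusters.

Deleting the light edges cuts each $\gamma_t$ into subpaths, possibly of length $0$. These are the visits. The ports of a cluster $K$ are the ends of light edges lying in $K$, together with the indices $t\in\mathbb Z/q\mathbb Z$ such that $x_t\in K$. We call the latter \emph{junctions}. Each visit joins two distinct ports, and each port is an end of exactly two visits. So the ports and visits of $K$ form a $2$-regular multigraph, with $m_K\ge2$ ports and $\nu_K$ components, and $K$ is a filling of it. We have
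\begin{equation}\label{euler}
\sum_K(m_K-2)=q+2\tilde\chi-2,\qquad \sum_K(\nu_K-1)\le\tilde\chi .
\end{equation}
The equality follows by counting ends of light edges. For the inequality, split each vertex $K$ of $\tilde H$ into $\nu_K$ vertices according to the components. The chain is still a closed walk covering the split graph, so this graph is connected, and $\sum_K\nu_K\le|E(\tilde H)|+1$.

A cluster with $m_K=2$ is a single vertex, since a heavy edge needs three visits. Since $q>2$, it is either a vertex of degree two in $\tilde H$ with no junction, or a leaf with one junction. We suppress the former and call the latter \emph{tips}. Clusters with $m_K\ge3$ are called \emph{nodes}. Let $b$ be the number of nodes, and put
$$\sigma=\sum_{\text{nodes}}(m_K-3)=q+2\tilde\chi-2-b .$$
What remains is a multigraph on the nodes and tips, with a closed walk that traverses every edge exactly twice, and with the $q$ junctions marked along the walk. We call this the \emph{frame}. It has $E\le b+q+\tilde\chi\le3q$ edges. A shape is determined by its frame, the fillings of the nodes, and the lengths of the frame edges.

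\emph{Step 2: frames.} There are at most $C^q(\log n)^{C\tilde\chi}$ frames. To see this, call an edge \emph{open} between its two traversals. At any time, let $o(u)$ be the number of ends of open edges at $u$, plus one if $u$ is the starting vertex, plus one if $u$ is the current vertex. This number is even. A first traversal adds $2$ at its head, a second traversal subtracts $2$ at its tail, and nothing else changes.

The quantity $\sum_u(o(u)/2-1)_+$ starts at $0$. It can increase, by at most one, only at the $\tilde\chi$ first traversals that lead to a vertex already seen. It decreases at each second traversal that leaves a vertex with $o(u)\ge4$. So there are at most $\tilde\chi$ such second traversals. Every other second traversal is forced, since only one open edge is available. The walk is thus determined by the type of each step, out of four, and by at most $2\tilde\chi$ labels with at most $2E$ values each. The junctions can be placed in at most $2^{2E+q}$ ways.

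\emph{Step 3: lengths.} Given the frame and the fillings, there are at most $\ell^{b+\tilde\chi}$ choices of lengths. Indeed, $b-1+\tilde\chi$ frame edges have no tip as an end, and each has length at most $\ell$. The edge at a tip $x_t$ is traversed at the end of $\gamma_t$ and at the start of $\gamma_{t+1}$, and nowhere else. Choose the length of the edge at $x_0$, if $x_0$ is a tip. The equations $|\gamma_t|=\ell$ then determine the other tip edges in turn.

\emph{Step 4: fillings.} By \eqref{euler}, every $m_K$ is at most $2q$, and $\sum_{\text{nodes}}m_K\le5q$. The numbers $\chi_K$ can be chosen in at most $(b+1)^\chi$ ways. Apply Lemma \ref{filling} at each node, and use \eqref{euler} and $b+\tilde\chi\le q-\sigma+3\chi$. For given $\chi$ and $\sigma$ we obtain
\begin{equation}\label{sumshapes}
\sum_{\text{shapes}}\ \prod_{e\text{ heavy}}d^{1-c_e/2}\le C^q\,100^{q\chi}\,(\log n)^{C\chi}\;\bar\ell^{\,q}\,(\Lambda/\bar\ell)^\sigma .
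\end{equation}

\emph{Step 5: paths with heavy edges.} The edges of odd multiplicity in a closed walk form a union of cycles, and all of them are heavy. In a node with $m_K=3$, every edge has multiplicity $3$. So if such a node has an edge, then $\chi_K\ge1$. For the other nodes, $m_K\le4(m_K-3)$. Hence at most $4\sigma+3\chi$ paths contain a heavy edge.

The hypothesis now gives $\sigma\ge\eta q/4-5\chi/4$, so
$$(\Lambda/\bar\ell)^\sigma\le(\Lambda/\bar\ell)^{\eta q/4}(\log n)^{C\chi}.$$
Combine this with \eqref{shapeweight} and \eqref{sumshapes}. The sum over $\chi$ converges because $100^q\le n^{1/2}$, and $\sigma$ takes at most $2q$ values.
\end{proof}

\subsection{The norm of the centered path matrices}
\begin{proposition}\label{norm}
With high probability:
\begin{enumerate}
\item[(i)] $\|D_\ell\|\le C(\ell+\Lambda)$ for all $\ell\le L$;
\item[(ii)] $\big\|D_\ell^2-\sum_{j=0}^\ell D_{2j}\big\|\le C(\ell+\Lambda)^{7/4}\Lambda^{1/4}$ for all $\ell\le L/2$;
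\item[(iii)] if $r\le\log_dn$ and $r/\Lambda\to\infty$, then $\max_{\ell\le r}\|D_\ell\|\le(1+o(1))\,r$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The case $\ell=0$ is trivial. For $\ell\ge1$, Proposition \ref{chains} with $\eta=0$ gives $\E\tr D_\ell^q\le n(C\bar\ell)^q$. By Markov's inequality, the bound fails with probability at most $1/n$ once $C$ is enlarged. The same proof applies if each $\bar A_\gamma$ is multiplied by a deterministic coefficient in $[-1,1]$ that is invariant under reversal of $\gamma$.

(ii) The entry $\Delta_\ell^2(x,y)$ is the sum of $\bar A_\gamma\bar A_{\gamma'}$ over pairs of consecutive paths from $x$ to $y$. Call a pair \emph{tame} if its union is a tree. A tame pair consists of a \emph{trunk}, which is a path of length $2\ell-2j$ from $x$ to $y$, and a \emph{leg} of length $j$. The leg is attached at the midpoint of the trunk and is traversed twice. Define
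$$F(\gamma,\gamma')=\begin{cases}\bar A_{\rm trunk}\big(\prod_{e\in\rm leg}\bar A_e^2-\prod_{e\in\rm leg}\bar p_e\big)&\text{for a tame pair},\\ \bar A_\gamma\bar A_{\gamma'}&\text{otherwise}.\end{cases}$$
Let $Z(x,y)$ be the sum of $F$ over all pairs from $x$ to $y$; the matrix $Z$ is symmetric. For a fixed trunk, \eqref{tree} shows that $\prod_{e\in\rm leg}\bar p_e$ sums to $d^j(1+\tO(n^{-1/2}))$ over the legs. By the weighted form of (i), with high probability,
$$\Big\|D_\ell^2-\sum_{j=0}^\ell D_{2j}-d^{-\ell}Z\Big\|=\tO(n^{-1/2}).$$

Expand $\E\tr Z^{q/2}$ as a sum of terms $\E\prod_tF(\gamma_{2t-1},\gamma_{2t})$. A term vanishes if some edge is used only once, so only chains contribute. Expanding the differences shows that each term is at most $2^{q/2}$ times the weight of the chain in absolute value.

A term also vanishes if some tame pair has no heavy edge in its leg, since its bracket is then centered and independent of all other factors. A pair that is not tame contains a cycle, and hence one of the $\chi$ edges outside a fixed spanning tree of $H$. A light edge lies in at most two pairs. So at most $2\chi$ pairs are neither tame nor contain a heavy edge. In a nonzero term, therefore, at least $q/2-2\chi$ paths contain a heavy edge. Proposition \ref{chains} with $\eta=\frac12$ gives
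$$\E\tr(d^{-\ell}Z)^{q/2}\le n\big(C\bar\ell^{\,7/4}\Lambda^{1/4}\big)^{q/2}.$$
Since $q/2$ is even, Markov's inequality proves (ii).

(iii) Let $\tau=\sqrt{r\Lambda}$, so that $\Lambda\ll\tau\ll r$. Let $I$ be the largest integer with $2^Ir\le L$; then $I\to\infty$. For $0\le i\le I$ put
$$g_i=\max\Big\{1,\ \max_{\ell\le2^ir}\frac{\|D_\ell\|}{\ell+\tau}\Big\}.$$
By (i), $g_I\le C$. Note that $\sum_{j=0}^\ell(2j+\tau)=(\ell+1)(\ell+\tau)\le(\ell+\tau)^2$. So for $i<I$ and $\ell\le2^ir$, part (ii) gives
$$\|D_\ell\|^2\le(g_{i+1}+\zeta)(\ell+\tau)^2,\qquad\text{where }\zeta=C(\Lambda/\tau)^{1/4}=o(1).$$
Thus $g_i^2\le(1+\zeta)g_{i+1}$, and $g_0\le(1+\zeta)C^{2^{-I}}=1+o(1)$.
\end{proof}

\subsection{The low-rank part}
From now on $1\le r\le(1-\e)\log_dn$. Put $w_{s,i}=D_iv_s$ and $\alpha_s=\mu_s/\sqrt d$.

For $i,j\ge0$, let $U_\ell(i,j)$ be $1$ if $|i-j|\le\ell\le i+j$ and $i+j+\ell$ is even, and $0$ otherwise. This is the matrix of multiplication by the $\ell$-th Chebyshev polynomial of the second kind, in the basis of these polynomials. In particular $U_0=I$ and $U_\ell^2=\sum_{j=0}^\ell U_{2j}$.

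\begin{lemma}\label{gram}
With high probability, for all $s,t$ and all $i,j,\ell\le L$,
$$\langle w_{s,i},D_\ell w_{t,j}\rangle=\delta_{st}U_\ell(i,j)+O\big(d^{-(i+j-\ell)/2}\big)\one\{\ell<i+j\le2\ell\}+O(n^{-1/3}).$$
\end{lemma}
\begin{proof}
The inner product is a sum over triples of paths $z\to x\to y\to z'$ of lengths $i,\ell,j$, with coefficient $d^{-(i+j+\ell)/2}v_s(z)v_t(z')$. Two triples are uncorrelated unless they share an edge and cover each edge of their union at least twice. So the variance is $\tO(1/n)$, by Lemma \ref{crude}(iii).

In the expectation, only triples that cover each edge at least twice contribute. Those whose union has a cycle give $\tO(1/n)$. Suppose the union is a tree. If $z=z'$, it is a tripod covered exactly twice. There is one such shape if $U_\ell(i,j)=1$, and none otherwise. By \eqref{tree} it contributes $\delta_{st}+\tO(n^{-1/2})$.

If $z\ne z'$, the edges between $z$ and $z'$ have odd multiplicity, so they lie on all three paths. The union is then the path from $x$ to $y$, and $z,z'$ are at distance $i+j-\ell\in[1,\ell]$ on it. This single shape contributes $O(d^{\ell-(i+j+\ell)/2})$. Chebyshev's inequality and a union bound finish the proof.
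\end{proof}

Let $W$ be the matrix with columns $w_{s,i}$, $i\le L$, and let $U_\ell$ act on the index $i$ for each $s$. Bounding norms by row sums, Lemma \ref{gram} gives
\begin{equation}\label{WW}
\|W^TW-I\|=\tO(n^{-1/3}),\qquad\|W^TD_\ell W-U_\ell\|=O(1),
\end{equation}
where $U_\ell$ is restricted to indices at most $L$.

\begin{lemma}\label{expansion}
With high probability, for all $\ell\le r$,
$$d^{-\ell/2}S_\ell=D_\ell+\sum_s\sum_{i+j<\ell}\alpha_s^{\ell-i-j}w_{s,i}w_{s,j}^T+R_\ell,\qquad\|R_\ell\|\le1 .$$
\end{lemma}
\begin{proof}
We show that $\E\|d^{\ell/2}R_\ell\|_F^2=\tO(d^{2\ell}/n)$. This suffices, because $d^\ell\le n^{1-\e}$.

In $S_\ell(x,y)$, write $A_e=\bar A_e+p_e$ and expand in the orthogonal monomials $\bar A_I$. The terms of degree $\ell$ give $\Delta_\ell(x,y)$. In any other term, the edge set $I$ consists of a path of length $i\ge0$ from $x$, a path of length $j\ge0$ from $y$, and $m\ge0$ further paths of positive length, all vertex-disjoint.

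Suppose $m\ge1$. Sum over the order and orientation of the $m$ paths and over the lengths of the $m+1$ gaps, and use $P^g(\cdot,\cdot)\le Cd^g/n$. The coefficient of $\bar A_I$ is then at most $(C\ell^2/n)^{m+1}d^{\ell-|I|}$. For given path lengths, the triples $(x,y,I)$ have total weight at most $2n^{m+2}d^{|I|}$. So these terms have expected squared Frobenius norm at most
$$\sum_{m\ge1}2(\ell n)^{m+2}(C\ell^2/n)^{2m+2}d^{2\ell}=\tO(d^{2\ell}/n).$$

Suppose $m=0$. Let $g=\ell-i-j\ge1$, and let $x',y'$ be the far ends of the two paths. Self-avoidance changes the sum over the gap by $\tO(d^g/n^2)$. So by \eqref{Pg}, the coefficient is
$$\sum_s\mu_s^gv_s(x')v_s(y')+\tO(d^gn^{-3/2}).$$
The error terms contribute $\tO(n^2d^{i+j}\cdot d^{2g}n^{-3})=\tO(d^{2\ell}/n)$.

Summing the main terms over \emph{all} pairs of paths from $x$ and $y$ gives $\sum_s\mu_s^g(\Delta_iv_s)(x)(\Delta_jv_s)(y)$, which is the claimed expression. It remains to bound the intersecting pairs added in this way. Their coefficients are $O(d^g/n)$. Their second moment is a sum over four paths with connected union and at most $i+j$ edges. By Lemma \ref{crude}(iii) it is $\tO(d^{2g}n^{-2}\cdot nd^{i+j})=\tO(d^{2\ell}/n)$.
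\end{proof}

We treat the terms in Lemma \ref{expansion} according to the size of $\alpha_s$. Recall that a Hankel matrix $(a_{i+j})$ has norm at most $\sum_m|a_m|$.
\begin{itemize}
\item If $|\alpha_s|<1$, the term has norm $O(1)$, by \eqref{WW}.
\item If $|\alpha_s|>1$, that is $s\le k_0$, put $u_s=\sum_{i=0}^r\alpha_s^{-i}w_{s,i}$. The term differs from $\alpha_s^\ell u_su_s^T$ by the summands with $i+j\ge\ell$, which have total norm $O(1)$.
\item The terms with $|\alpha_s|=1$ add up to $WJ_\ell W^T$. Here $J_\ell$ is block diagonal, with block $(\alpha_s^{\ell-i-j}\one\{i+j<\ell\})_{i,j}$ for these $s$ and zero otherwise.
\end{itemize}
With $B_\ell=D_\ell+WJ_\ell W^T$, we have shown that
\begin{equation}\label{Sl}
\Big\|S_\ell-\sum_{s\le k_0}\mu_s^\ell u_su_s^T-d^{\ell/2}B_\ell\Big\|\le Cd^{\ell/2},\qquad\ell\le r .
\end{equation}

\begin{lemma}\label{critical}
With high probability, $\|B_\ell\|\le C(\ell+\Lambda)$ for all $\ell\le r$. If $r/\Lambda\to\infty$, then $\max_{\ell\le r}\|B_\ell\|\le(1+o(1))r$.
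\end{lemma}
\begin{proof}
The first claim follows from Proposition \ref{norm}(i) and $\|J_\ell\|\le\ell$. For the second, we drop the index $\ell$; all errors are uniform in $\ell\le r$. Row $i$ of $U$ has $\min(i,\ell)+1$ nonzero entries, and row $i$ of $J$ has at most $(\ell-i)_+$. Hence $\|U\|$ and $\|U+J\|$ are at most $r+1$.

Fix an integer $m$, and let $z$ be a unit vector supported on indices $i\le mr$. By Proposition \ref{norm}(ii), \eqref{WW} and the product rule for $U$, each of
$$\|DWz\|^2,\qquad\langle DWz,WUz\rangle,\qquad\|WUz\|^2$$
equals $\|Uz\|^2+o(r^2)$. Therefore $\|DWz-WUz\|=o(r)$.

The matrix $J$ is supported on indices below $r$, and each application of $U$ extends the support by at most $r$. So every word of length $m$ in $D$ and $WJW^T$, other than $D^m$, equals $W\,(\text{the same word in }U,J)\,W^T$ up to an error of norm $o(r^m)$. Summing over words,
$$B^m=D^m+W\big((U+J)^m-U^m\big)W^T+o(r^m).$$
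Proposition \ref{norm}(iii) now gives $\|B\|^m\le(3+o(1))r^m$. Since $m$ is arbitrary, the claim follows.
\end{proof}

\subsection{From paths to distances}
Let $S=\sum_{\ell=0}^rS_\ell$, so that $A^{(r)}_{xy}=\one\{S_{xy}\ge1\}$. As in \cite{ABRS,SM}, we charge the difference to cycles. In our range a ball may contain many cycles.

\begin{lemma}\label{cycles}
For every $\delta>0$, with high probability,
$$\|S-A^{(r)}\|\le Cd^{r/2}\log\log n+n^{\delta-1}d^{2r}.$$
\end{lemma}
\begin{proof}
We may assume $\delta<\e/8$. Call a cycle \emph{short} if its length is at most $(\e/2)\log_dn$. We first show that the following hold with high probability, for all $x,y$, all $i\le r$ and all $g\le2r$.
\begin{enumerate}
\item[(a)] $S_{xy}\le C$, and at most $C$ short cycles are within distance $r$ of $x$.
\item[(b)] At most $n^{\delta/2}(1+d^{i+g}/n)$ cycles of length $g$ are at distance $i$ from $x$.
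\item[(c)] Every cycle $\mathcal C$ of length $g$ satisfies $|\partial_i\mathcal C|\le C(g+\log\log n)d^i$.
\end{enumerate}
A \emph{lollipop} at $x$ is a cycle together with a path from $x$ that meets the cycle only at its last vertex. It is a union of three paths. Suppose we add a lollipop at $x$ to a connected graph containing $x$. Either the lollipop is already contained in the graph, or the cyclomatic number rises, because no new leaf is created. The same holds for adding a path from $x$ to $y$ to a connected graph containing both vertices.

For (a), fix an integer $m>5/\e$. Consider connected unions of at most $3m$ paths, with at most $m(1-\e/2)\log_dn$ edges and with $\chi\ge m-1$. By Lemma \ref{crude}(iii), their expected number in $G$ is $\tO(n^{2-m\e/2})=o(1)$. If $S_{xy}>2^m$, or if more than $2^m$ short cycles are within distance $r$ of $x$, we can build such a union. Indeed, while $\chi<m-1$, some path or lollipop is not yet contained in the union, and we add it.

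For (b), let $Y_x$ count the lollipops at $x$ with path length $i$ and cycle length $g$. A union of $m$ of them has at most $(i+g)\min(m,\chi)$ edges. So Lemma \ref{crude}(iii) gives
$$\sum_x\E Y_x^m=\tO(n)\,(1+d^{i+g}/n)^m .$$
Apply Markov's inequality with $m>4/\delta$.

For (c), the expected number of cycles of length $g$ is $O(d^g)$. Apply \eqref{growth} conditionally on the presence of each cycle, and take a union bound.

Now suppose $S_{xy}\ge2$. Take a geodesic from $x$ to $y$ and another path of length at most $r$. The second path first leaves the geodesic at a vertex $u$, and next meets it at a vertex $u'$ after $j$ steps. This gives a cycle through $u$ and $u'$ of length at most $2j$, and $\dist(x,u)+j+\dist(u',y)\le r$. By (a),
$$0\le(S-A^{(r)})_{xy}\le C\sum_{\mathcal C}\one\{\dist(x,\mathcal C)+\dist(y,\mathcal C)\le r-|\mathcal C|/2\}.$$
It suffices to bound the norm of the matrix on the right.

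Let $\mathcal C$ be a short cycle of length $g$. For a vector $f$, let $a_i$ be the norm of its restriction to $\partial_i\mathcal C$. By (c) and Cauchy--Schwarz, the quadratic form of the term $\mathcal C$ is at most
$$C(g+\log\log n)\sum_{i+j\le r-g/2}d^{(i+j)/2}a_ia_j\le Cd^{r/2}\log\log n\sum_{i\le r}a_i^2 .$$
By (a), the short cycles together have norm at most $Cd^{r/2}\log\log n$.

For the other cycles, fix $i,j,g$ with $i+j+g/2\le r$, and consider $\sum_{|\mathcal C|=g}\one_{\partial_i\mathcal C}\one_{\partial_j\mathcal C}^T$. By (b) and (c), its row sums are $\tO(n^{\delta/2}d^j(1+d^{i+g}/n))$. Its column sums obey the same bound with $i$ and $j$ exchanged. Its norm is at most the geometric mean of these two bounds, which is
$$\tO(n^{\delta/2})\big(d^{r/2-g/4}+d^rn^{-1/2}+d^{2r}/n\big).$$
The first two terms in the bracket are at most $n^{-\e/8}d^{r/2}$. Summing over $i,j,g$ completes the proof.
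\end{proof}

Summing \eqref{Sl} over $\ell$ and applying Lemma \ref{cycles}, we obtain the decomposition on which the theorems rest. With high probability,
\begin{equation}\label{main}
\begin{gathered}
A^{(r)}=\sum_{s\le k_0}\frac{\mu_s^{r+1}-1}{\mu_s-1}\,u_su_s^T+\sum_{\ell=0}^rd^{\ell/2}B_\ell+\mathcal E,\\
\|\mathcal E\|\le Cd^{r/2}\log\log n+n^{\delta-1}d^{2r}.
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{edge}}
For $r\le(2/3-\e)\log_dn$, taking $\delta=\e$ gives $\|\mathcal E\|\le Cd^{r/2}\log\log n$. The first sum in \eqref{main} has rank at most $k_0$. Hence
$$|\lambda_{k_0+1}|\le\sum_{\ell=0}^rd^{\ell/2}\|B_\ell\|+\|\mathcal E\| .$$
Lemma \ref{critical} now gives both upper bounds. The lower bounds come from the next two lemmas.

\begin{lemma}\label{lowertrace}
Let $r\ge2$, $M=\sum_{\ell=0}^r\Delta_\ell$ and $\rho=\sum_{\ell=0}^r(\ell+1)d^{\ell/2}$. With high probability, $M$ has at least $\log^2n$ eigenvalues above $(1-o(1))\rho$.
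\end{lemma}
\begin{proof}
Let $q$ be an odd integer with $q\sim(\log\log n)^2$. All terms in the expansion of $\E\tr M^q$ are nonnegative, so we may keep only some of them.

Given pairs $(\ell_t,i_t)$ with $0\le i_t\le\ell_t\le r$, build a walk on a tree rooted at $x_0$. The $t$-th path makes $i_t$ steps toward the root and then $\ell_t-i_t$ steps to new vertices. Suppose the current depth is always at least the next $i_t$, and the walk ends at the root. Then each edge is used exactly twice, and by \eqref{tree} the shape contributes $(1-o(1))\,n\prod_td^{\ell_t/2}$. Different sequences give different shapes.

Take the first pair to be $(r,0)$ and the last to be $(r,r)$. Draw the other $q-2$ pairs independently, giving $(\ell,i)$ probability $d^{\ell/2}/\rho$. The increments $\ell-2i$ of the depth are symmetric and bounded by $r$. The sequence is admissible if their partial sums are nonnegative and their total is $0$.

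One increment is $0$ with probability at least $c/r$. The sum of the other $q-3$ is the difference of two i.i.d.\ variables with at most $qr$ values, so it is $0$ with probability at least $1/(qr)$. Every sequence with total $0$ has a cyclic shift with nonnegative partial sums. Since $d^{r/2}\ge c\rho/r$, we obtain
$$\E\tr M^q\ge c\,n\rho^q/(q^2r^4).$$

Two terms of $\tr M^q$ are uncorrelated unless they share an edge and cover each edge of their union at least twice. By Lemma \ref{crude}(iii), the variance is at most $(\log n)^{Cq}nd^{qr}\le n^{1+o(1)}\rho^{2q}$. So $\tr M^q\ge c\,n\rho^q/(2q^2r^4)$ with high probability.

By Proposition \ref{norm}(i), $\|M\|\le C\rho\log n$. So the largest $\lceil\log^2n\rceil$ eigenvalues contribute at most $n^{o(1)}\rho^q$ to the trace. The next one is therefore at least $(c/(4q^2r^4))^{1/q}\rho=(1-o(1))\rho$.
\end{proof}

By \eqref{main}, the matrix $A^{(r)}-M-\mathcal E$ has rank at most $k(r+1)=O(\log n)$. If $r\ge\Lambda$, then $\|\mathcal E\|=o(\rho)$ and $\rho\sim\frac{\sqrt d}{\sqrt d-1}rd^{r/2}$. By Weyl's inequalities, $A^{(r)}$ then has more than $k_0$ eigenvalues above $(1-o(1))\rho$. This proves B, and it proves A for $r\ge\Lambda$. The remaining case of A is covered by the following lemma.

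\begin{lemma}\label{cliques}
Fix $m$. If $2h\le r\le\Lambda$, then with high probability $A^{(r)}$ has $m$ eigenvalues above $c\Lambda d^{r/2}$. If $r<2h$, then with high probability it has $m$ eigenvalues above $(\log n)^{1/4}$.
\end{lemma}
\begin{proof}
Suppose $2h\le r\le\Lambda$, and let $r'=\lfloor r/2\rfloor\ge h$. Consider a Galton--Watson process $(Z_j)$ with Poisson offspring of mean $d'=d-n^{-1/3}$. Put
$$N_j=\big\lceil\beta\log n/t_{h-j}^2\big\rceil,\qquad0\le j\le h,\qquad\beta=1/200 .$$
Then $N_0=1$. Given $Z_j\ge N_j$, the probability that $Z_{j+1}\ge N_{j+1}$ is at least the probability that a Poisson variable of mean $N_j$ equals $N_{j+1}$. This is at least $e^{-N_j}(N_j/N_{j+1})^{N_{j+1}}$.

If $N_{j+1}=1$, this bound is $1/e$. Otherwise, with $i=h-j-1$, we have $N_{j+1}\le2\beta\log n/t_i^2$ and $N_{j+1}/N_j\le2t_{i+1}^2$. The bound is then at least $\exp(-8\beta\log n/t_i)$. Since $\sum_i1/t_i<3/2$, we get $Z_h\ge N_h$ with probability at least $e^{-h}n^{-0.06}$. On this event, Chebyshev's inequality shows that, with probability at least $1/2$,
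$$Z_{r'}\ge N^*:=\tfrac14N_hd^{r'-h}\ge c\Lambda d^{r/2}.$$

Now perform $\lfloor\sqrt n\rfloor$ breadth-first searches of depth $r'$ in $G$. Each search uses only vertices not found earlier, and stops with success once it has found $N^*=n^{o(1)}$ vertices. Given the past, the number of children of a vertex is within $O(1/n)$ in total variation of a Poisson variable of mean at least $d'$. So each search succeeds with conditional probability at least $n^{-1/10}$. With high probability there are at least $n^{1/3}$ successes.

By \eqref{growth}, all balls of radius $2r+2$ have $n^{o(1)}$ vertices with high probability. So we can choose $m$ successful roots at mutual distances above $2r+2$. The principal submatrix of $A^{(r)}$ on their balls of radius $r'$ consists of $m$ diagonal all-ones blocks, each of size at least $N^*$. The first claim follows by interlacing.

If $r<2h$, the same searches find $m$ such roots of degree at least $\sqrt{\log n}$, since this degree has probability $n^{-o(1)}$. On their closed neighborhoods, $A^{(r)}$ is block diagonal, and each block dominates the adjacency matrix of a star with at least $\sqrt{\log n}$ leaves.
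\end{proof}

\subsection{Proof of Theorem \ref{recovery}}
Since $w_{t,0}=v_t$, \eqref{WW} gives
\begin{equation}\label{uu}
\langle u_s,u_t\rangle=\delta_{st}\sum_{i=0}^r\alpha_s^{-2i}+\tO(n^{-1/3}),\qquad\langle u_s,v_t\rangle=\delta_{st}+\tO(n^{-1/3}).
\end{equation}

\emph{Part A.} The hypotheses give $r\to\infty$, $(r+\Lambda)d^{r/2}=o(|\mu_s|^r)$ and $d^{2r}/n\le n^{-\e}|\mu_s|^r$. By \eqref{main} with $\delta=\e/2$ and Lemma \ref{critical}, $A^{(r)}$ differs from the first sum in \eqref{main} by a matrix of norm $o(|\mu_s|^r)$.

By \eqref{uu} and Ostrowski's theorem on congruent matrices, the nonzero eigenvalues of that sum are $(1+o(1))\omega_t$ for $t\le k_0$, where
$$\omega_t=\frac{\mu_t^{r+1}}{\mu_t-1}\cdot\frac{\mu_t^2}{\mu_t^2-d}.$$
For large $r$ the numbers $|\omega_t|$ are nonincreasing in $t$, and their ratios are bounded away from $1$ for different values of $\mu_t$. Weyl's inequality gives $\lambda_s=(1+o(1))\omega_s$.

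Let $s=2$. Orthogonalize $u_1,\dots,u_{k_0}$ in this order. This leaves $u_1$ unchanged, so it changes the sum by $o(|\omega_2|)$. By the Davis--Kahan theorem, $\phi_2$ is within $o(1)$ of a unit vector in the span of the $u_t$ with $\mu_t=\mu_2$. Then \eqref{uu} gives $\ov(\phi_2)=1-d/\mu_2^2+o(1)$.

We round in the manner of \cite{BLM,SM}. The $f_t$ with $t\ge2$ have mean zero. So the averages of $\sqrt n\,\phi_2$ over some two communities differ by at least a constant $c>0$. For a constant $R$, let $\psi_x$ be $\sqrt n\,\phi_2(x)/R$ clipped to $[-1,1]$. Give $x$ the label $1$ with probability $(1+\psi_x)/2$, and the label $2$ otherwise, independently.

Clipping changes the vector by at most $\sum_xn\phi_2(x)^2/R^2=n/R^2$ in $\ell^1$ norm. So the averages of $\psi$ over the two communities differ by at least $c/R-C/R^2$, which is positive for large $R$. With high probability, the fractions of these two communities that receive label $1$ then differ by $\Omega(1)$. Matching the labels $1$ and $2$ to them gives accuracy $1/k+\Omega(1)$.

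\emph{Part B.} Here $r=O(\log\log n)$ and $|\mu_2|^r=o(\Lambda d^{r/2})$. Let $t\ge2$. By \eqref{WW} and \eqref{uu}, we have $d^r\langle u_1,v_t\rangle=o(1)$ and $\|B_\ell v_t\|\le C(\ell+1)$. So \eqref{main} gives
$$\|A^{(r)}v_t\|\le C|\mu_2|^r+Cd^{r/2}\log\log n .$$
The right side is $o(\Lambda d^{r/2})$, and it is $o((\log n)^{1/4})$ if $r<2h$. In both cases it is $o(|\lambda_2|)$, by Lemma \ref{cliques}. Hence $|\langle\phi_2,v_t\rangle|\le\|A^{(r)}v_t\|/|\lambda_2|=o(1)$. \qed

\subsection{Proof of Theorem \ref{large}}
Since $d^{r/2}\le d^{2r}/n$, the upper bound follows from \eqref{main} and Lemma \ref{critical}.

For the lower bound we use the test vector $F_x=\deg x-d-1$. With high probability, $\|F\|^2\le Cn$ and $\max_x|F_x|\le\log n$. Let $H$ be a fixed graph of bounded degree, and let $x_1,\dots,x_j$ be distinct vertices with $j\le4$. The numbers of edges of $G\setminus H$ at these vertices have mean $d+O(1/n)$. They are independent except through the pairs $x_ix_{i'}$. Therefore
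\begin{equation}\label{cond}
\E\Big[\prod_iF_{x_i}\,\Big|\,H\subseteq G\Big]=\prod_i(\deg_Hx_i-1)+O(1/n).
\end{equation}
If the $x_i$ are not distinct, the left side is still $O(1)$.

Bonferroni's inequalities give $0\le\one\{N\ge1\}-N+\binom N2\le\binom N3$ for integers $N\ge0$. Three distinct paths with the same endpoints have $\chi\ge2$. So Lemma \ref{crude}(iii) gives $\E\sum_{x\ne y}\binom{S_{xy}}3=\tO(d^{3r}/n)$, which is $\tO(n^{-\e}d^{2r})$. Also $\|F\|^2=o(d^{2r})$. Hence, with high probability,
$$F^TA^{(r)}F=\Sigma_1-\Sigma_2+o(d^{2r}),$$
where
$$\Sigma_1=\sum_{x\ne y}F_xF_yS_{xy},\qquad\Sigma_2=\sum_{x\ne y}F_xF_y\binom{S_{xy}}2 .$$

In $\E\Sigma_1^2$, pairs of vertex-disjoint paths contribute $\tO(n^2d^{2r}/n)$, by \eqref{cond}. Intersecting pairs contribute $\tO(nd^{2r})$, by Lemma \ref{crude}(iii). So $\Sigma_1=\tO(\sqrt n\,d^r)=o(d^{2r})$ with high probability.

The sum $\Sigma_2$ runs over unordered pairs of distinct paths from $x$ to $y$, whose total weight is $\tO(d^{2r})$. The main term in \eqref{cond} is nonnegative for every pair. It equals $1$ for two internally disjoint paths of length $r$. Thus $\E\Sigma_2\ge(\frac12-o(1))d^{2r}$.

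For the variance, consider two such pairs. If they are vertex-disjoint, then by \eqref{cond} their covariance is $O(1/n)$ times the product of their weights. This gives $\tO(d^{4r}/n)$ in total. If they intersect and their union has $\chi\ge2$, Lemma \ref{crude}(iii) again gives $\tO(d^{4r}/n)$. If their union has $\chi=1$, the symmetric difference of each pair is the unique cycle. Every edge is then covered at least twice, and the total is $\tO(d^{2r})$. So the variance of $\Sigma_2$ is $o(d^{4r})$.

It follows that $F^TA^{(r)}F\le-d^{2r}/3$ with high probability. Hence $A^{(r)}$ has an eigenvalue below $-cd^{2r}/n$. Its Perron eigenvalue is positive and at least as large in absolute value, so $|\lambda_2|\ge cd^{2r}/n$. \qed

\end{document}
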